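\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
  \newtheorem{example}[theorem]{Example}
  \newtheorem{remark}[theorem]{Remark}

\newcommand{\mathd}{\mathrm{d}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tn}[1]{\langle #1 \rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Analytic continuation and natural boundaries of hyperbolic zeta
functions of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Dobrovol'skii asked whether the hyperbolic zeta function of an arbitrary
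  lattice, and in particular of a dilated algebraic lattice, continues
  meromorphically to the complex plane, as it does for Cartesian lattices.
  We show that the answer is negative in both cases. If $\Lambda$ is not
  Cartesian, the dilates $t\Lambda$ for which the continuation exists
  correspond to a set of $t$ of Hausdorff dimension zero. For an algebraic
  lattice, the function continues to $\operatorname{Re} s > -1$, and the
  line $\operatorname{Re} s = -1$ is a natural boundary for almost all $t$.
  For a real quadratic field $F$, the exceptions are exactly the $t \in F$,
  and for these the function is meromorphic in the plane.
\end{abstract}

\section{Introduction}

Let $\Lambda \subset \RR^d$ be a lattice of full rank, with $d \geq 2$. Its
\emph{hyperbolic zeta function} is
\begin{equation}
  \zeta_H(\Lambda | s) = \sum_{x \in \Lambda \setminus \{0\}} \tn{x}^{-s},
  \qquad \tn{x} = \prod_{j=1}^d \max(1, |x_j|). \label{eq:def}
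\end{equation}
The series converges absolutely for $\sigma > 1$, where, throughout,
$\sigma = \operatorname{Re} s$. It governs the error of lattice quadrature
rules on classes of functions of mixed smoothness. In this role it occurs for
integer lattices in the work of Korobov \cite{korobov} and for algebraic
lattices in the work of Frolov \cite{frolov}. By an \emph{algebraic lattice}
we mean the image $\Lambda_M$ of a full module $M$ in a totally real field of
degree $d$ under the $d$ real embeddings. Frolov's rules use its dilates
$t\Lambda_M$, with $t > 0$. The function \eqref{eq:def} was introduced for
general lattices by N.~M.~Dobrovol'skii in 1984; the history is surveyed in
\cite{dddd}.

A lattice is \emph{Cartesian} if it lies in
$a_1 \ZZ \times \cdots \times a_d \ZZ$ for some $a_j > 0$. It is then a
finite union of products of arithmetic progressions, so that
$\zeta_H(\Lambda|s)$ can be expressed through Hurwitz zeta functions. The
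simplest case is
\[
  \zeta_H(\ZZ^d | s) = (1 + 2\zeta(s))^d - 1 .
\]
The meromorphic continuation and a functional equation for all Cartesian
lattices are given in \cite{dddd}. These lattices are dense in the space of
all lattices, and the existence of a continuation for the remaining ones is
posed as an open problem in \cite{dddd} and \cite{dobrovolskii}. The list of
problems in \cite{dobrovolskii} asks separately about arbitrary lattices and
about dilated algebraic lattices. To our knowledge, both questions have
remained open.

Our first result is a converse to the theorem on Cartesian lattices. It needs
no Diophantine hypothesis.

\begin{theorem}
  \label{thm:general}Suppose that $\Lambda$ is not Cartesian. Then the set of
  $t > 0$ for which $\zeta_H(t\Lambda|s)$ continues meromorphically to $\CC$
  has Hausdorff dimension zero.
\end{theorem}

For most lattices we can say exactly where the continuation stops. Write
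$\Lambda^*$ for the dual lattice. We call $\Lambda$ \emph{Diophantine} if, for
every $\delta > 0$,
\begin{equation}
  |y_1 \cdots y_d| \gg_{\delta} \tn{y}^{-\delta}
  \qquad \text{for all } y \in \Lambda^* \setminus \{0\}. \label{eq:dio}
\end{equation}
Algebraic lattices are Diophantine, because $\Lambda_M^* = \Lambda_{M^*}$ for
the trace dual $M^*$, and the nonzero norms from $M^*$ are bounded away from
zero. So is almost every lattice; see Remark~\ref{rk:ae}. We call a line a
\emph{natural boundary} if the function has no meromorphic continuation to any
disc centered on it.

\begin{theorem}
  \label{thm:boundary}Let $\Lambda$ be Diophantine. For every $t > 0$, the
  function $\zeta_H(t\Lambda|s)$ continues holomorphically to $\sigma > -1$,
  except for a pole of order $d$ at $s = 1$. For almost every $t > 0$, the
  line $\sigma = -1$ is a natural boundary.
\end{theorem}

Exceptional values of $t$ do occur, and in degree two we determine all of
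them.

\begin{theorem}
  \label{thm:quadratic}Let $M$ be a full module in a real quadratic field
  $F \subset \RR$, and let $t > 0$. If $t \in F$, then
  $\zeta_H(t\Lambda_M|s)$ continues meromorphically to $\CC$. If
  $t \notin F$, then the line $\sigma = -1$ is a natural boundary.
\end{theorem}

The reason behind the first two theorems is that each term of
$\zeta_H(t\Lambda|s)$ is piecewise a monomial in $t^{-s}$, and always bends in
the same direction where two pieces meet. Polynomial extrapolation in $t^{-s}$
therefore isolates a sum of distant terms, without cancellation for real $s$.
This sum decays too quickly as $\sigma$ increases to be compatible with
continuation far to the left. The extrapolation is set up in
Section~\ref{sec:extra} and applied in Section~\ref{sec:boundary}.
Theorem~\ref{thm:quadratic} is proved in Section~\ref{sec:quadratic} from the
transformation law of a trigonometric series under a unit of $F$.

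\begin{example}
  \label{eg:sqrt2}Let
  $\Lambda = \{(m + n\sqrt{2},\, m - n\sqrt{2}) : m, n \in \ZZ\}$. Then
  $\zeta_H(\Lambda|s)$ is meromorphic in $\CC$, and we find in
  Remark~\ref{rk:residue} that
  \[
    \zeta_H(\Lambda|0) = -1, \qquad
    \operatorname*{Res}_{s=-1} \zeta_H(\Lambda|s)
    = \frac{1}{3 \log(1 + \sqrt{2})}.
  \]
  In contrast, $\zeta_H(\sqrt{3}\,\Lambda|s)$ has the natural boundary
  $\sigma = -1$. Since $1 + \zeta_H$ is multiplicative for products of
  lattices, the same holds for $(\sqrt{3}\,\Lambda) \times \ZZ^{d-2}$. This
  gives an explicit counterexample in every dimension $d \geq 2$.
\end{example}

\begin{remark}
  For algebraic lattices of degree $d \geq 3$, our theorems show that
  continuation to $\CC$ fails for all $t$ outside a set of dimension zero.
  They do not decide the question for a prescribed value such as $t = 1$.
\end{remark}

\section{Convergence of the dual series}\label{sec:conv}

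For $\sigma > 1$, let $g_s(y)$ be the Fourier transform of
$\max(1,|x|)^{-s}$. It is even, and $g_s(0) = 2s/(s-1)$. For $y > 0$, we
integrate by parts and rotate the path of integration to get
\begin{align}
  g_s(y) &= \frac{s}{\pi y} \int_1^{\infty} x^{-s-1} \sin(2\pi x y)\,\mathd x
  \nonumber\\
  &= \frac{s}{2\pi y} \sum_{\pm} e^{\pm 2\pi i y} \int_0^{\infty}
  (1 \pm i v)^{-s-1} e^{-2\pi v y}\,\mathd v. \label{eq:g}
\end{align}
For $y \neq 0$, this extends $g_s(y)$ to an entire function of $s$. We record
three properties, with estimates locally uniform in $s$. First, if $0 < a < 1$
and $\sigma \geq -a$, then \eqref{eq:g} gives
\begin{equation}
  g_s(y) \ll \omega_a(y) := \min(|y|^{-1-a}, |y|^{-2}). \label{eq:g:bound}
\end{equation}
Second, expanding $(1 \pm i v)^{-s-1}$ at $v = 0$ shows that, for all $s$, all
$N \geq 2$ and $y > 0$ bounded away from zero,
\begin{equation}
  g_s(y) = -2 \sum_{k=2}^{N-1} (s)_{k-1}
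  \frac{\cos(2\pi y - k\pi/2)}{(2\pi y)^k} + O(y^{-N}), \label{eq:g:large}
\end{equation}
where $(s)_n = s(s+1)\cdots(s+n-1)$. Third, for $\sigma < 1$,
\begin{equation}
  g_s(y) = \gamma(s) |y|^{s-1} + 2\int_0^1 (1 - x^{-s}) \cos(2\pi x y)\,\mathd x,
  \label{eq:g:small}
\end{equation}
where $\gamma(s) = 2 (2\pi)^{s-1} \Gamma(1-s) \sin(\pi s/2)$. For
$0 < \sigma < 1$, this follows from the classical formula for the Fourier
transform of $|x|^{-s}$, and it then extends by continuation.

The next result contains the first assertion of Theorem~\ref{thm:boundary}.
Its proof combines Poisson summation with a count in dyadic boxes, as in
\cite{frolov} and \cite{skriganov}.

\begin{proposition}
  \label{prop:dual}Let $\Lambda$ be Diophantine. Then
  \begin{equation}
    1 + \zeta_H(t\Lambda|s) = \frac{1}{t^d \det \Lambda} \Bigg(
    \Big(\frac{2s}{s-1}\Big)^d + \sum_{y \in \Lambda^* \setminus \{0\}}
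    \prod_{j=1}^d g_s(y_j/t) \Bigg), \label{eq:dual}
  \end{equation}
  and the series converges absolutely and locally uniformly in $(s,t)$ for
  $\sigma > -1$ and $t > 0$.
\end{proposition}

\begin{proof}
  For $\sigma > 1$, this is Poisson summation. It applies because the
  periodization of $\tn{x}^{-s}$ converges uniformly and the Fourier transform
  is $O(\tn{y}^{-2})$. By \eqref{eq:dio}, no coordinate of a nonzero
  $y \in \Lambda^*$ vanishes. In view of \eqref{eq:g:bound}, it remains to
  show that $\sum_{y \neq 0} \prod_j \omega_a(y_j)$ converges for $0 < a < 1$.

  For $k \in \ZZ^d$, put $V_k = \prod_j 2^{k_j}$ and
  $Y_k = \prod_j \max(1, 2^{k_j})$. Apply \eqref{eq:dio} to the difference of
  two distinct points of $\Lambda^*$ in the box $|y_j| \leq 2^{k_j}$. It shows
  that their first coordinates differ by $\gg 2^{k_1}/(V_k Y_k^{\delta})$. The
  origin is one of the points in the box, so the box contains
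  $O(V_k Y_k^{\delta})$ nonzero points. Choose $p$ and $\delta > 0$ with
  $(1+\delta)/2 < p < 1/(1+a)$. Sorting the points by the dyadic size of their
  coordinates, we obtain
  \[
    \sum_{y \neq 0} \prod_j \omega_a(y_j)^p \ll
    \Big( \sum_{k < 0} 2^{k(1 - p(1+a))} + \sum_{k \geq 0} 2^{k(1+\delta-2p)}
    \Big)^d < \infty .
  \]
  Since $p < 1$, the series without the exponent $p$ converges as well.
\end{proof}

We need one more consequence of \eqref{eq:dio}.

\begin{lemma}
  \label{lem:box}Let $\Lambda$ be Diophantine, and fix $z_0 \in \RR$ and
  $\delta > 0$. For all small $h > 0$, there is $x \in \Lambda$ with
  $z_0 < \log |x_1| < z_0 + h/2$ and $\tn{x} \ll h^{-1-\delta}$.
\end{lemma}

\begin{proof}
  We use the transference theorem \cite[Chapter XI]{cassels}: there is $C_d$
  such that, if $K$ is a symmetric convex body with polar body $K^*$, and
  $C_d K^*$ contains no nonzero point of $\Lambda^*$, then every translate of
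  $K$ meets $\Lambda$. Let $K$ be the box $|x_1| \leq e^{z_0} h/8$,
  $|x_j| \leq T$ for $j \geq 2$, where $T^{d-1} = h^{-1-\delta}$. A point
  $y \in C_d K^*$ has $\tn{y} \ll 1/h$ and $|y_1 \cdots y_d| \ll h^{\delta}$.
  By \eqref{eq:dio} with exponent $\delta/2$, it cannot be a nonzero point of
  $\Lambda^*$ if $h$ is small. Now translate $K$ along the first axis into the
  region $e^{z_0} < x_1 < e^{z_0 + h/2}$.
\end{proof}

\begin{remark}
  \label{rk:ae}The region $|y_1 \cdots y_d| < \tn{y}^{-\delta}$ has finite
  volume, and the coordinate hyperplanes have volume zero. Siegel's mean value
  theorem therefore implies that almost every lattice is Diophantine. Sharper
  results are in \cite{skriganov}.
\end{remark}

\section{Background on analytic functions and toral automorphisms}
\label{sec:bg}

If a sequence of subharmonic functions is locally uniformly bounded above, the
upper semicontinuous regularization of its upper limit is subharmonic
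\cite[Section 3.4]{ransford}. As in the classical theory of overconvergence,
we will apply this to normalized logarithms of holomorphic functions. The
limit will contradict the following lemma.

\begin{lemma}
  \label{lem:subharmonic}Let $B$ be an open disc centered on the line
  $\sigma = -1$, and let $\Omega = B \cup \{\sigma > -1\}$. Let $v \leq 0$ be
  subharmonic on $\Omega$, with $v(s) \leq -1-\sigma$ for $\sigma > 2$. Then
  $v(s) < -1-\sigma$ for all $s$ with $\sigma > -1$.
\end{lemma}

\begin{proof}
  On the half-plane $\sigma > -1$, the subharmonic function $v + 1 + \sigma$
  is at most $3$, and its upper limit at each finite boundary point is at most
  $0$. By the Phragm\'en--Lindel\"of principle, it is nonpositive. Suppose
  that it vanishes somewhere. Then it vanishes identically, and upper
  semicontinuity forces $v = 0$ at the center of $B$. By the maximum
  principle, $v = 0$ on $\Omega$, a contradiction.
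\end{proof}

The next lemma is a form of a device of M.~Riesz; see \cite{breuersimon}.

\begin{lemma}
  \label{lem:riesz}Let $B$ be as above, and let $f_n$ be holomorphic near
  $\overline{B}$, with $|f_n(s)| \leq C/|\sigma+1|$ on $\overline{B}$. Then a
  subsequence of $f_n$ converges locally uniformly in $B$.
\end{lemma}

\begin{proof}
  Let $s_1, s_2$ be the points where $\partial B$ meets the line
  $\sigma = -1$. On $\partial B$, we have
  $|s-s_1|\,|s-s_2| = |s_1-s_2|\,|\sigma+1|$. Hence the functions
  $(s-s_1)(s-s_2) f_n(s)$ are uniformly bounded in $B$, and Montel's theorem
  applies.
\end{proof}

Now let $F \subset \RR$ be a real quadratic field, with conjugation
$\nu \mapsto \nu'$. Let $L$ be a full module in $F$, and let
$\varepsilon > 1$ be a unit with $\varepsilon \varepsilon' = 1$ and
$\varepsilon L = L$. Each element of the torus
$\TT = \operatorname{Hom}(L, \RR/\ZZ)$ has the form
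\[
  \theta_{a,b}(\nu) = a\nu + b\nu' \bmod 1, \qquad a, b \in \RR .
\]
The formula $(A\theta)(\nu) = \theta(\varepsilon\nu)$ defines an automorphism
of $\TT$, and $A\theta_{a,b} = \theta_{\varepsilon a,\, b/\varepsilon}$. The
following lemma combines the standard construction of asymptotic pairs for
expansive maps with a special case of Pisot's theorem.

\begin{lemma}
  \label{lem:torus}Let $u \in \RR \setminus F$, and let $Y$ be the set of
  subsequential limits of $A^n \theta_{u,0}$ as $n \to \infty$. Then there are
  $\theta \in Y$ and $a \neq 0$ such that $\theta + \theta_{a,0} \in Y$.
\end{lemma}

\begin{proof}
  The set $Y$ is compact and $AY = Y$. Give $\TT$ the quotient metric of the
  maximum norm in $(a,b)$. Suppose first that there are pairs of points of $Y$
  with differences $\theta_{a_n,b_n}$, where $(a_n,b_n) \to 0$ and
  $a_n \neq 0$. Apply $A^{k_n}$ to the $n$th pair, where
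  $1 \leq \varepsilon^{k_n} |a_n| < \varepsilon$. A subsequence of the new
  pairs converges to a pair as required.

  Otherwise, all sufficiently close points of $Y$ differ only in the direction
  of $b$. Then $A$ shrinks all small distances in $Y$ by the factor
  $\varepsilon$. Cover $Y$ by finitely many small subsets and apply $A^k$ with
  $k \to \infty$. Since $A^k Y = Y$, it follows that $Y$ is finite. Its points
  are periodic, and hence of finite order, because $(\varepsilon^k - 1)L$ has
  finite index in $L$ for $k \geq 1$.

  Choose $q \geq 1$ with $qY = \{0\}$ and a nonzero $\nu \in L$, and put
  $\xi = qu\nu$. Then $\xi\varepsilon^n = m_n + \delta_n$ with $m_n \in \ZZ$
  and $\delta_n \to 0$. The integers
  $m_{n+1} - (\varepsilon + \varepsilon') m_n + m_{n-1}$ tend to zero, so they
  vanish for large $n$. Thus $\delta_n$ eventually satisfies the same
  recurrence, and $\delta_n \to 0$ forces
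  $\delta_{n+1} = \varepsilon' \delta_n$. Therefore
  $\xi \varepsilon^n (\varepsilon - \varepsilon') = m_{n+1} - \varepsilon' m_n$
  for large $n$. This gives $u \in F$, a contradiction.
\end{proof}

\section{Extrapolation in the dilation parameter}\label{sec:extra}

In this section, $\Lambda$ is an arbitrary lattice. We write $t = e^{-z}$ and,
for $x \in \Lambda$, put
\[
  \lambda_x(z) = \sum_{j=1}^d \max(z, \log|x_j|).
\]
This function is convex and piecewise linear, with slopes in
$\{0, 1, \ldots, d\}$, and $|\lambda_x(z) - \log\tn{x}| \leq d|z|$. We call
the numbers $\log|x_j|$ with $x_j \neq 0$ the \emph{corners} of $x$, and count
them with multiplicity. Our object of study becomes
\begin{equation}
  Z(s,z) = \sum_{x \in \Lambda} e^{-s\lambda_x(z)}
  = e^{-dsz} \big(1 + \zeta_H(e^{-z}\Lambda|s)\big). \label{eq:Z}
\end{equation}

To measure how close $z$ is to the corners, we define, for $1 < p \leq 2$ and
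$0 < \beta < 1$,
\[
  U_{p,\beta}(z) = \sum_{x \in \Lambda} \ \sum_{\ell \text{ corner of } x}
  \tn{x}^{-p}\, |z - \ell|^{-\beta}.
\]
Since $\sum_x \tn{x}^{-p}$ converges, $U_{p,\beta}$ is finite $\mu$-almost
everywhere for every measure $\mu$ for which
$\int |z-\ell|^{-\beta}\,\mathd\mu(z)$ is bounded in $\ell$. This includes
Lebesgue measure on a bounded interval.

Fix $z_0$ with $U_{p,\beta}(z_0) < \infty$; in particular, $z_0$ is not a
corner. Also fix $R \geq 2$. Implied constants in this section may depend on
$\Lambda$, $z_0$, $p$, $\beta$ and $R$. Let $\tau_x$ be the linear function
that agrees with $\lambda_x$ near $z_0$, and put
\[
  D(s,z) = \sum_{x \in \Lambda} \big( e^{-s\tau_x(z)} - e^{-s\lambda_x(z)} \big).
\]
Let $\mathcal{C}(z)$ be the set of $x \in \Lambda$ with a corner strictly
between $z_0$ and $z$.

\begin{lemma}
  \label{lem:D}Let $|z - z_0| \leq 1$, $|s| \leq R$ and $\sigma \geq 2$. Then
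  \begin{equation}
    D(s,z) \ll |z - z_0| \sum_{x \in \mathcal{C}(z)} \tn{x}^{-\sigma}
    \ll |z - z_0|^{1 + \sigma\beta/p}. \label{eq:D:upper}
  \end{equation}
  Moreover, if $x$ has a corner $\ell$ strictly between $z_0$ and $z$, then
  \begin{equation}
    D(\sigma,z) \gg |z - \ell|\, \tn{x}^{-\sigma}. \label{eq:D:lower}
  \end{equation}
\end{lemma}

\begin{proof}
  We have $\lambda_x(z) - \tau_x(z) = \sum_{\ell} |z - \ell|$, where $\ell$
  runs over the corners of $x$ between $z_0$ and $z$. This difference lies in
  $[0, d|z-z_0|]$ and vanishes unless $x \in \mathcal{C}(z)$. This gives the
  first bound in \eqref{eq:D:upper}. The second follows from
  \[
    \sum_{x \in \mathcal{C}(z)} \tn{x}^{-\sigma}
    \leq \Big( \sum_{x \in \mathcal{C}(z)} \tn{x}^{-p} \Big)^{\sigma/p}
    \leq \big( U_{p,\beta}(z_0)\, |z - z_0|^{\beta} \big)^{\sigma/p}.
  \]
  For real $s = \sigma$, the term of $D$ indexed by $x$ is at least
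  $\sigma(\lambda_x(z) - \tau_x(z)) e^{-\sigma\lambda_x(z)} \geq 0$. Keeping a
  single term proves \eqref{eq:D:lower}.
\end{proof}

We now recover $D(s,w)$, up to a small error, from the values of $Z(s,\cdot)$
at $d+2$ points.

\begin{proposition}
  \label{prop:extra}Let $z_1, \ldots, z_d, w$ be real, and put
  $h = |w - z_0|$. Suppose that
  \[
    |z_i - z_0| \leq r \leq h \leq \frac{1}{2R}, \qquad
    |z_i - z_k| \geq \rho > 0 \quad (0 \leq i < k \leq d).
  \]
  There are functions $L_0, \ldots, L_d$, holomorphic and $O((h/\rho)^d)$ on
  $|s| \leq R$, such that
  \begin{equation}
    G(s) = Z(s,w) - \sum_{i=0}^d L_i(s) Z(s,z_i) \label{eq:G}
  \end{equation}
  satisfies, for $|s| \leq R$ and $\sigma \geq 2$,
  \begin{equation}
    G(s) = -D(s,w) + O\big( (h/\rho)^d\, r^{1 + \sigma\beta/p} \big).
    \label{eq:G:approx}
  \end{equation}
\end{proposition}

\begin{proof}
  We take the Lagrange coefficients
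  \[
    L_i(s) = \prod_{k \neq i} \frac{e^{-sw} - e^{-sz_k}}{e^{-sz_i} - e^{-sz_k}}
    = \prod_{k \neq i} \frac{(w - z_k)\, \phi(s(z_k - w))}
    {(z_i - z_k)\, \phi(s(z_k - z_i))},
  \]
  where $\phi(\xi) = (e^{\xi} - 1)/\xi$. All arguments of $\phi$ lie in the
  closed unit disc, where $\phi$ is holomorphic and has no zeros. This proves
  the assertions about $L_i$. The function
  $Z(s,z) + D(s,z) = \sum_x e^{-s\tau_x(z)}$ is a polynomial of degree at most
  $d$ in $e^{-sz}$, so Lagrange's formula reproduces it. Hence
  \[
    G(s) = -D(s,w) + \sum_{i=0}^d L_i(s) D(s,z_i),
  \]
  and \eqref{eq:G:approx} follows from \eqref{eq:D:upper}.
\end{proof}

\section{Obstructions to continuation}\label{sec:boundary}

By \eqref{eq:Z}, Theorem~\ref{thm:general} is equivalent to the following
statement.

\begin{theorem}
  If $\Lambda$ is not Cartesian, then the set of $z \in \RR$ for which
  $Z(\cdot,z)$ continues meromorphically to $\CC$ has Hausdorff dimension
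  zero.
\end{theorem}

\begin{proof}
  Suppose that the dimension exceeds $2\beta$, where $0 < \beta < 1/2$. Put
  \[
    c = 8d/\beta^2, \qquad R = 100c^2 .
  \]
  We first make the continuation uniform. Let $E_n$ be the set of
  $z \in [-n,n]$ with the following property: there is a monic polynomial
  $Q_z$ of degree at most $n$, with all roots in
  $\{|s| \leq R,\ \sigma \leq 1\}$, such that $Q_z(s) Z(s,z)$ extends
  holomorphically to $|s| < R$ and is bounded there by $n$. Each $E_n$ is
  compact, by Montel's theorem and the continuity of $Z$ for $\sigma > 1$.
  These sets cover the set in the statement, so one of them, say $E$, has
  dimension greater than $2\beta$.

  By Frostman's lemma \cite[Chapter 8]{mattila}, $E$ carries a probability
  measure $\mu$ with $\mu([z-r,z+r]) \ll r^{2\beta}$ for all $z$ and $r$. Then
  $\int |z-\ell|^{-\beta}\,\mathd\mu(z)$ is bounded in $\ell$, so
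  $U_{2,\beta}$ is finite $\mu$-almost everywhere. Furthermore, $\mu$-almost
  every $z$ satisfies
  \begin{equation}
    \mu([z-r,z+r]) \geq r^2 \qquad \text{for all sufficiently small } r.
    \label{eq:mass}
  \end{equation}
  Indeed, the dyadic intervals of length $2^{-k}$ and mass less than
  $2^{-3k/2}$ have total mass $O(2^{-k/2})$, and the Borel--Cantelli lemma
  applies. Since $\mu$ has no atoms, there is an uncountable set
  $E' \subset E$ on which \eqref{eq:mass} holds and $U_{2,\beta}$ is bounded.
  Fix a non-isolated point $z_0$ of $E'$, and let $w \to z_0$ through
  $E' \setminus \{z_0\}$. All implied constants below are independent of $w$.

  As $\Lambda$ is not Cartesian, its projection to some coordinate axis is a
  dense subgroup of $\RR$. Hence the corners are dense, and we may define
  \[
    X = \min \{ \tn{x} : x \in \mathcal{C}(w) \}.
  \]
  Only finitely many $x \in \Lambda$ have $\tn{x}$ below a given bound, and
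  $z_0$ is not a corner, so $X \to \infty$. Let $x$ attain the minimum, and
  let $\ell$ be a corner of $x$ between $z_0$ and $w$. Since $U_{2,\beta}(w)$
  is bounded,
  \[
    h = |w - z_0| \geq |w - \ell| \gg X^{-2/\beta} \geq X^{-c}.
  \]
  Lemma~\ref{lem:D} therefore gives, for $|s| \leq R$ and $\sigma \geq 2$,
  \begin{equation}
    D(\sigma,w) \gg X^{-c-\sigma}, \qquad
    D(s,w) \ll \sum_{\tn{x} \geq X} \tn{x}^{-\sigma} \ll X^{2-\sigma}.
    \label{eq:DX}
  \end{equation}

  Put $r = X^{-4/\beta}$ and $\rho = r^{2/\beta}$. For $w$ close to $z_0$, we
  have $r \leq h \leq 1/(2R)$. Any $d$ intervals of radius $\rho$ have total
  mass $O(r^4)$. By \eqref{eq:mass}, we can thus choose successively
  $z_1, \ldots, z_d \in E$ within distance $r$ of $z_0$ such that
  $z_0, \ldots, z_d$ are $\rho$-separated. Apply
  Proposition~\ref{prop:extra} with $p = 2$. We have $(h/\rho)^d \leq X^c$, so
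  the error term in \eqref{eq:G:approx} is $O(X^{c-2\sigma})$.

  Let $f = Q_w Q_{z_0} \cdots Q_{z_d}\, G$. The polynomial factor is bounded
  on $|s| \leq R$ and has modulus at least $1$ for $\sigma \geq 2$. By
  \eqref{eq:G}, $f$ is holomorphic on $|s| < R$ and $f \ll X^c$ there. By
  \eqref{eq:G:approx} and \eqref{eq:DX},
  \[
    |f(3c)| \gg X^{-4c}, \qquad
    f(s) \ll X^{3-11c} \leq X^{-10c} \quad \text{for } |s - 11c| = 1.
  \]
  Now apply Hadamard's three circles theorem with center $11c$ and radii $1$,
  $8c$ and $64c^2$. It yields
  \[
    f(3c) \ll (X^{-10c} X^{c})^{1/2} = X^{-9c/2},
  \]
  which contradicts the lower bound as $X \to \infty$.
\end{proof}

For Diophantine lattices and Lebesgue measure, the same construction has
essentially no loss in the exponents. This locates the boundary.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
  The continuation to $\sigma > -1$ is given by Proposition~\ref{prop:dual}.
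  If $Z(\cdot,z)$ continues meromorphically across a point of the line
  $\sigma = -1$, then it is holomorphic and bounded in a disc centered on that
  line, with rational radius less than $1$ and center in $-1 + i\QQ$. Suppose
  that the theorem fails. Then there are such a disc $B$ and an integer $n$
  for which
  \[
    E = \{ z \in [-n,n] : Z(\cdot,z) \text{ extends holomorphically to } B,
    \text{ with } |Z| \leq n \text{ on } B \}
  \]
  is not a null set. By Montel's theorem, $E$ is closed. Choose a density
  point $z_0 \in E$ at which $U_{p,\beta}$ is finite for all rational
  $p \in (1,2]$ and $\beta \in (0,1)$.

  Fix $\eta$ with $0 < \eta < 1/(2d+2)$. Put $R = 1/\eta$, and choose rational
  $p$ and $\beta$ with $\beta/p \geq 1 - \eta^2$. Let $h > 0$ be small with
  $w = z_0 + h \in E$, and put $r = h^{1+\eta}$ and $\rho = r/(2d)$. As $z_0$
  is a density point, there are
  \[
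    z_i \in E \cap [z_0 + (2i-1)\rho,\ z_0 + 2i\rho], \qquad 1 \leq i \leq d.
  \]
  Proposition~\ref{prop:extra} applies with $(h/\rho)^d \ll h^{-d\eta}$. Put
  $f(s) = (s-1)^d G(s)$. By Proposition~\ref{prop:dual} and the definition of
  $E$, the function $f$ is holomorphic and $O(h^{-d\eta})$ on
  \[
    \Omega_{\eta} = \big( B \cup \{\sigma > -1+\eta\} \big) \cap \{|s| < R\}.
  \]
  For $s \in \Omega_{\eta}$ with $\sigma \geq 2$, we have
  $\sigma\eta^2 \leq \eta$, and so \eqref{eq:D:upper} and \eqref{eq:G:approx}
  give $f(s) \ll h^{1+\sigma-(d+1)\eta}$.

  For a lower bound, we take $s = d+1$. Lemma~\ref{lem:box} with
  $\delta = \eta^2$, together with \eqref{eq:D:lower}, shows that
  \[
    D(d+1,w) \gg h^{d+2+(d+1)\eta^2}.
  \]
  The error term in \eqref{eq:G:approx} is $O(h^{\kappa})$, where
  \[
    \kappa = -d\eta + (1+\eta)\big(1 + (d+1)(1-\eta^2)\big)
    = d + 2 + 2\eta - (1+\eta)(d+1)\eta^2 .
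  \]
  By the choice of $\eta$, we have $\kappa > d+2+(d+1)\eta^2$, so the error is
  negligible. Also $(d+1)\eta^2 < \eta$.

  The implied constants do not depend on $h$. We can therefore fix $h$ so
  small that the subharmonic function $v_{\eta} = \log|f| / \log(1/h)$
  satisfies, on $\Omega_{\eta}$,
  \begin{gather*}
    v_{\eta} \leq (d+1)\eta, \qquad v_{\eta}(d+1) \geq -d-2-\eta,\\
    v_{\eta}(s) \leq -1-\sigma+(d+2)\eta \quad \text{if } \sigma \geq 2 .
  \end{gather*}
  Let $\eta \to 0$ along a sequence. The sets $\Omega_{\eta}$ exhaust
  $\Omega = B \cup \{\sigma > -1\}$. The regularized upper limit $v$ of the
  $v_{\eta}$ is subharmonic on $\Omega$. It satisfies $v \leq 0$,
  $v(s) \leq -1-\sigma$ for $\sigma > 2$, and $v(d+1) \geq -d-2$. This
  contradicts Lemma~\ref{lem:subharmonic}.
\end{proof}

\section{Lattices of real quadratic fields}\label{sec:quadratic}

It remains to prove Theorem~\ref{thm:quadratic}. Put $u = 1/t$, and let $L$ be
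the sum of $M^*$ and its conjugate. For $\nu \in L$, let $m(\nu) \in \{0,1,2\}$
count how many of the conditions $\nu \in M^*$ and $\nu' \in M^*$ hold. Choose
a unit $\varepsilon > 1$ with $\varepsilon\varepsilon' = 1$ and
$\varepsilon M^* = M^*$. Then $\varepsilon L = L$ and
$m(\varepsilon\nu) = m(\nu)$. Put
\[
  P = \{\nu \in L : \nu > 0,\ |\nu'| \leq 1\}, \qquad
  P_0 = \{\nu \in P : |\nu'| > 1/\varepsilon\}.
\]
The elements of $P$ are bounded away from zero, and $O(T)$ of them are at most
$T$. Moreover, $P$ is the disjoint union of the sets $\varepsilon^n P_0$ for
$n \geq 0$. Consequently, for $k \geq 2$,
\begin{equation}
  \sum_{\nu \in P} \nu^{-k} |\nu'|^{\sigma-1} < \infty
  \qquad \text{if } \sigma > 1-k. \label{eq:P}
\end{equation}
We reduce the problem to the trigonometric Dirichlet series
\[
  S_k(s) = \sum_{\nu \in P} m(\nu) \cos(2\pi u\nu - k\pi/2)\,
  \nu^{-k} |\nu'|^{s-1}.
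\]

\begin{lemma}
  \label{lem:reduce}For every $N \geq 3$, the function
  \[
    \zeta_H(t\Lambda_M|s) + \frac{4\gamma(s) u^{s+1}}{\det \Lambda_M}
    \sum_{k=2}^{N-1} \frac{(s)_{k-1}}{(2\pi u)^k} S_k(s)
  \]
  extends holomorphically from $-1 < \sigma < 1$ to $1-N < \sigma < 1$.
\end{lemma}

\begin{proof}
  The series in \eqref{eq:dual} is the sum of $g_s(u\nu) g_s(u\nu')$ over the
  nonzero $\nu \in M^*$. By \eqref{eq:g:large} with $N = 2$, the terms with
  $|\nu|, |\nu'| > 1$ sum to an entire function. Only finitely many terms have
  $|\nu|, |\nu'| \leq 1$. We conjugate the terms with $|\nu| \leq 1$ and pair
  $\nu$ with $-\nu$. Up to an entire function, the series then equals
  \[
    2 \sum_{\nu \in P} m(\nu)\, g_s(u\nu)\, g_s(u\nu').
  \]
  Apply \eqref{eq:g:small} to $g_s(u\nu')$. The integral there is bounded in
  $y$, and $\sum_{\nu \in P} \nu^{-2}$ converges, so its contribution is
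  holomorphic for $\sigma < 1$. In what remains, apply \eqref{eq:g:large} to
  $g_s(u\nu)$. By \eqref{eq:P}, the remainder contributes a function
  holomorphic for $1-N < \sigma < 1$.
\end{proof}

When $t \in F$, a unit subject to a congruence condition multiplies the
relevant series by an explicit factor, up to an entire function. One can then
solve for the series. Hecke \cite{hecke} used units to continue
$\sum_n (\{n\alpha\} - \frac12) n^{-s}$ for certain quadratic $\alpha$. The
step of choosing the transformation in a congruence subgroup and solving the
transformation law at its fixed point is used for special values of
trigonometric Dirichlet series in \cite{straub}.

\begin{proposition}
  \label{prop:mero}If $t \in F$, then $\zeta_H(t\Lambda_M|s)$ continues
  meromorphically to $\CC$.
\end{proposition}

\begin{proof}
  The character $\psi(\nu) = e^{2\pi i \operatorname{Tr}(u\nu)}$ of $L$ has
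  finite order, say $q$. Replace $\varepsilon$ by a power that acts trivially
  on $L/qL$. Then $\psi(\varepsilon\nu) = \psi(\nu)$. In $S_k(s)$, write the
  cosine in terms of
  \[
    e^{\pm 2\pi i u\nu} = \psi(\nu)^{\pm 1} e^{\mp 2\pi i u'\nu'},
  \]
  and expand the last factor in powers of $\nu'$, with remainder
  $O(|\nu'|^N)$. By \eqref{eq:P}, the remainder contributes a function
  holomorphic for $\sigma > 1-k-N$. The other terms are multiples of the
  series
  \[
    T(s) = \sum_{\nu \in P} m(\nu) \psi(\nu)^{\pm 1}\,
    \nu^{-k} (\nu')^n |\nu'|^{s-1}, \qquad 0 \leq n < N.
  \]
  Replacing $\nu$ by $\varepsilon\nu$ multiplies the summand by
  $\varepsilon^{1-k-n-s}$. Therefore
  \begin{equation}
    (1 - \varepsilon^{1-k-n-s})\, T(s) = \sum_{\nu \in P_0} m(\nu)
    \psi(\nu)^{\pm 1}\, \nu^{-k} (\nu')^n |\nu'|^{s-1}. \label{eq:fixed}
  \end{equation}
  The right-hand side is entire. Since $N$ is arbitrary, each $S_k$ is
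  meromorphic in $\CC$. The claim follows from Lemma~\ref{lem:reduce} and
  Proposition~\ref{prop:dual}.
\end{proof}

\begin{remark}
  \label{rk:residue}Since $g_0(y) = 0$, formula \eqref{eq:dual} gives
  $\zeta_H(\Lambda|0) = -1$ for every Diophantine lattice. In
  Example~\ref{eg:sqrt2}, we have $t = 1$, $L = M^* = \ZZ[\sqrt{2}]/\sqrt{8}$,
  $m = 2$ and $\psi = 1$. By \eqref{eq:fixed}, the residue of $S_2$ at
  $s = -1$ is $-128\,\zeta_F(2)/\log(1+\sqrt{2})$. The residue stated in the
  example now follows from Lemma~\ref{lem:reduce}, using
  $\gamma(-1) = -1/(2\pi^2)$, $\det \Lambda_M = \sqrt{8}$ and
  $\zeta_F(2) = \pi^4/(48\sqrt{2})$.
\end{remark}

The following proposition completes the proof of
Theorem~\ref{thm:quadratic}. We use the method of right limits, due to Agmon
\cite{agmon} and to Breuer and Simon \cite{breuersimon}.

\begin{proposition}
  If $t \notin F$, then $\sigma = -1$ is a natural boundary of
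  $\zeta_H(t\Lambda_M|s)$.
\end{proposition}

\begin{proof}
  Let $\TT$ and $A$ be as in Section~\ref{sec:bg}, and put
  $\theta_0 = \theta_{u,0}$. The function
  \[
    \Phi(s,\theta) = \sum_{\nu \in P_0} m(\nu) \cos(2\pi\theta(\nu))\,
    \nu^{-2} |\nu'|^{s-1}
  \]
  is continuous on $\CC \times \TT$ and entire in $s$. For $\sigma > -1$ and
  $n \geq 0$, put
  \begin{equation}
    f_n(s) = \sum_{k \geq 0} \varepsilon^{-k(s+1)} \Phi(s, A^{n+k}\theta_0).
    \label{eq:fn:right}
  \end{equation}
  Then $f_0 = -S_2$, and we have the transformation law
  \begin{equation}
    f_n(s) = \varepsilon^{n(s+1)} f_0(s)
    - \sum_{k=-n}^{-1} \varepsilon^{-k(s+1)} \Phi(s, A^{n+k}\theta_0).
    \label{eq:fn:left}
  \end{equation}

  Suppose that the line is not a natural boundary. By Lemma~\ref{lem:reduce}
  with $N = 3$, the function $f_0$ extends holomorphically to a neighborhood
  of the closure of some disc $B$ centered on it. By \eqref{eq:fn:left}, so
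  does each $f_n$. On $\overline{B}$, we have $f_n(s) \ll 1/|\sigma+1|$
  uniformly in $n$. This follows from \eqref{eq:fn:right} if $\sigma > -1$,
  and from \eqref{eq:fn:left} if $\sigma < -1$. Let $Y$ be as in
  Lemma~\ref{lem:torus}, and let $\theta \in Y$. Apply Lemma~\ref{lem:riesz}
  along a sequence of $n$ with $A^n\theta_0 \to \theta$. We obtain a
  holomorphic function $f_{\theta}$ on $B$ such that
  \begin{equation}
    f_{\theta}(s) =
    \begin{cases}
      \phantom{-}\sum_{k \geq 0} \varepsilon^{-k(s+1)} \Phi(s, A^k\theta),
      & \sigma > -1,\\[2pt]
      -\sum_{k < 0} \varepsilon^{-k(s+1)} \Phi(s, A^k\theta), & \sigma < -1.
    \end{cases} \label{eq:ftheta}
  \end{equation}

  We claim that, if $\theta$ and $\tilde{\theta} = \theta + \theta_{a,0}$ both
  lie in $Y$ and $a \neq 0$, then
  \begin{equation}
    2\theta(\nu) + a\nu \equiv 0 \pmod 1 \qquad \text{for all } \nu \in M^*.
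    \label{eq:claim}
  \end{equation}
  For $\nu \in P_0$ and $k < 0$, we have
  \[
    \cos(2\pi\tilde{\theta}(\varepsilon^k\nu)) -
    \cos(2\pi\theta(\varepsilon^k\nu)) \ll \min(1, \varepsilon^k\nu)
    \leq (\varepsilon^k\nu)^{1/2},
  \]
  and $\sum_{\nu \in P_0} \nu^{-3/2}$ converges. Hence the termwise difference
  of the lower series in \eqref{eq:ftheta}, for $\tilde{\theta}$ and $\theta$,
  converges absolutely in the larger region $\sigma < -1/2$. It represents
  $f_{\tilde{\theta}} - f_{\theta}$ on $B \cap \{\sigma < -1/2\}$. Compare
  this with the upper series in \eqref{eq:ftheta}, and note that the sets
  $\varepsilon^k P_0$, $k \in \ZZ$, partition the positive elements of $L$. We
  find that
  \[
    \sum_{\nu \in L,\ \nu > 0} m(\nu)
    \big( \cos(2\pi\tilde{\theta}(\nu)) - \cos(2\pi\theta(\nu)) \big)\,
    \nu^{-2} |\nu'|^{s-1} = 0
  \]
  on an open subset of the strip $-1 < \sigma < -1/2$. The series converges
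  absolutely in this strip, so it vanishes in the whole strip. The numbers
  $|\nu'|$, for $\nu > 0$, are distinct. Taking mean values on a vertical line
  shows that every coefficient is zero.

  Thus each $\nu \in M^*$ satisfies $a\nu \equiv 0$ or
  $2\theta(\nu) + a\nu \equiv 0$ modulo $1$. Each condition defines a subgroup
  of $M^*$, and a group is not the union of two proper subgroups. The first
  subgroup is proper because $M^*$ is dense in $\RR$. This proves
  \eqref{eq:claim}.

  Since $u \notin F$, Lemma~\ref{lem:torus} provides such $\theta$ and $a$. By
  \eqref{eq:claim}, the point $\theta_1 = \theta + \theta_{a/2,0}$ satisfies
  $2\theta_1 = 0$ on $M^*$. As $M^*$ has finite index in $L$, the point
  $\theta_1$ has finite order, and so $A^j\theta_1 = \theta_1$ for some
  $j \geq 1$. Then $A^{-jk}\theta \to \theta_1$ as $k \to \infty$, whence
  $\theta_1 \in Y$. Now apply \eqref{eq:claim} to the pair $\theta_1$ and
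  $\theta_1 + \theta_{a/2,0} = \tilde{\theta}$. It gives
  $(a/2) M^* \subset \ZZ$, which is impossible.
\end{proof}

\section{Conclusion}

The Cartesian lattices are exactly those for which the hyperbolic zeta
function of every dilate is meromorphic in the plane. For algebraic lattices
and for generic lattices, the typical domain of meromorphy is
$\operatorname{Re} s > -1$. Real quadratic fields supply a countable dense set
of dilates for which it is the whole plane.

Two questions remain. Is the exceptional set in Theorem~\ref{thm:general}
always countable? And is $\sigma = -1$ a natural boundary for \emph{every}
dilate of an algebraic lattice of degree at least three? In that case, the
series \eqref{eq:dual} involves phases such as $\cos(2\pi(y_1 - y_2)/t)$ with
two large conjugates $y_1$ and $y_2$. The trace does not control these phases,
so the argument of Proposition~\ref{prop:mero} does not apply, even for
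$t = 1$.

\end{document}
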